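\documentclass[12pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,tikz-cd}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\Mk}{\operatorname{Mk}}
\newcommand{\cofib}{\operatorname{cofib}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator*{\colim}{colim}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{taller}[lemma]{$\!\!$}
\newenvironment{blanko}[1]%
{\begin{taller}{\normalfont\bfseries #1}\normalfont}{\end{taller}}

\begin{document}

\title{Crapo complementation for arbitrary subspaces\\[4pt]
of decomposition spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
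\maketitle

\begin{abstract}
We prove a Crapo complementation formula for an arbitrary subspace $K$ of a
complete decomposition space $X$. If no simplex visits $K$ more than $c$
times, it reads
$\mu^{X\sm K}=\mu^X*(\epsilon-\zeta^K*\mu^X)^{c}$; otherwise there is an
explicit remainder. The case $c=1$ is the theorem of G\'alvez-Carrillo, Kock
and Tonks on convex subspaces, and for posets that of Bj\"orner and Walker.
The formula is an equivalence of $\infty$-groupoids in each simplicial
degree, and needs no finiteness assumption. For locally finite $X$ these
equivalences characterise the hypothesis on $K$, and the polynomial in the
formula has the least possible degree. We also lift complementation to
homotopy types. When $X$ has locally finite length, its M\"obius function is
modelled by a family of pointed spaces $M^X$. For every conservative map
$g:Y\to X$ we filter the cofibre of $g_!M^Y\to M^X$, with associated graded
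$M^X*Q*M^X$ for an explicit $Q$. If $Y$ is the complement of a convex
subspace $K$, then $Q$ is $\zeta^K$.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Crapo's complementation formula~\cite{Crapo} is one of the early results in
Rota's theory of M\"obius functions~\cite{Rota}. It computes the M\"obius
number of a finite lattice from the complements of one element. Bj\"orner and
Walker~\cite{BW} separated the argument into two parts: deleting the
complements leaves a contractible poset, and the effect of deleting a convex
subset from any poset is given by a simple formula. For antichains they
obtained a version of the second part at the level of homotopy types.

M\"obius inversion was extended to categories by Leroux~\cite{Leroux}, and
given a bijective, or \emph{objective}, form by Lawvere and Menni~\cite{LM}.
G\'alvez-Carrillo, Kock and Tonks~\cite{GKT1,GKT2} carried both developments
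over to decomposition spaces, which are the $2$-Segal spaces of Dyckerhoff and
Kapranov~\cite{DK}. In~\cite{GKT} they proved that a convex subspace $K$ of a
complete decomposition space $X$ satisfies
\begin{equation}\label{eq:crapo}
\mu^X=\mu^{X\sm K}+\mu^X*\zeta^K*\mu^X ,
\end{equation}
in the sense of an explicit equivalence of $\infty$-groupoids. To our
knowledge this is the most general form of the formula so far.

Convexity is a strong hypothesis. Formula~\eqref{eq:crapo} already fails for
the full subposet $\{0,2\}$ of the chain $0<1<2$. For arbitrary subsets of a
finite poset there is a formula of Baclawski~\cite{Bac}, but it removes the
elements one at a time and does not involve $\zeta^K$.

In this paper we remove all hypotheses on $K$. The intersection of $K$ with
the path of principal edges of a simplex falls into connected components,
which we call \emph{visits}. Let $\mu^{[r]}$ be the part of $\mu^X$
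contributed by the simplices with exactly $r$ visits. Our main result
(Theorem~\ref{thm:main}) is that for every subspace $K$ and every $c\geq0$,
\begin{equation}\label{eq:main}
\mu^X*(\epsilon-\zeta^K*\mu^X)^{c}
=\mu^{X\sm K}+(-1)^c\sum_{r>c}\binom{r-1}{c}\mu^{[r]} .
\end{equation}
As in~\cite{GKT}, this is proved objectively and without finiteness
conditions. Call $K$ \emph{$c$-convex} if no simplex has more than $c$ visits.
The remainder is then empty. For full subspaces, $1$-convex means convex, and
we recover~\eqref{eq:crapo}. The next case, which covers every union of two
convex subspaces, is
$$
\mu^X=\mu^{X\sm K}+2\,\mu^X*\zeta^K*\mu^X-\mu^X*\zeta^K*\mu^X*\zeta^K*\mu^X .
$$
We have not found the formulae with $c\geq2$ in the literature, even for
finite posets. A version for several subspaces at once
(Proposition~\ref{prop:several}) contains both~\eqref{eq:crapo} and
Baclawski's formula.

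The result is sharp in two ways. For locally finite $X$, the formula without
remainder holds in each simplicial degree only if $K$ is $c$-convex
(Proposition~\ref{prop:converse}); the case $c=1$ is a converse to the theorem
of~\cite{GKT}. Moreover, a polynomial in $\zeta^K*\mu^X$ that can replace
$(\epsilon-\zeta^K*\mu^X)^c$ for all $c$-convex subspaces must be a multiple
of it (Proposition~\ref{prop:minimal}).

Our second result strengthens the conclusion of~\eqref{eq:crapo}. An objective
formula matches up simplices, but ignores how they are attached to each other.
If $X$ has locally finite length, the simplices with a given long edge $f$
assemble into a pointed space $M^X(f)$. For any conservative map of
decomposition spaces $g:Y\to X$, Theorem~\ref{thm:homotopy} gives a filtration
with
\begin{equation}\label{eq:gr}
\operatorname{gr}\cofib\big(g_!M^Y\to M^X\big)\simeq M^X*Q*M^X .
\end{equation}
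Here $Q(f)$ is the suspension of the part of the interval of $f$ that lies
over $Y$. For the complement of a convex subspace, $Q$ is $\zeta^K$. The
theorem also allows edges to be deleted, so it has content when $X$ has a
single vertex and the only convex subspaces are $\emptyset$ and $X$.

For an antichain in a poset, \eqref{eq:gr} is the double suspension of the
homotopy formula of~\cite{BW}. That formula was extended for lattices by
Bj\"orner~\cite{Bj} and to topological posets by \v Zivaljevi\'c~\cite{Ziv},
and convex subsets of finite posets were treated homologically by Cianci and
Ottina~\cite{CO}. We claim no novelty for~\eqref{eq:gr} in the case of a
convex subset of a poset. The theorem is a two-sided relative of the poset
fibre theorems of~\cite{BWW}. Its proof adapts the bisimplicial argument for
Quillen's Theorem~A~\cite{Quillen} to the intervals of~\cite{GKT3}. The object
$Q$ is modelled on the cone of $Ae\otimes^{L}_{eAe}eA\to A$, familiar from the
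theory of stratifying ideals~\cite{CPS}.

\section{Decomposition spaces}

This section fixes notation and recalls what we need
from~\cite{GKT1,GKT2,GKT}. \emph{Space} means $\infty$-groupoid, and all
limits and colimits are meant in the homotopy sense. A monomorphism of spaces
is the inclusion of a union of components, so subspaces have complements,
unions and intersections.

\subsection{Subspaces and convolution}

\begin{blanko}{Complete decomposition spaces.}\label{complete}
A map of finite nonempty ordinals is \emph{active} if it preserves both
end-points, and \emph{inert} if it is the inclusion of a subinterval. A
\emph{decomposition space} is a simplicial space that sends pushouts of active
maps along inert maps to pullbacks. It is \emph{complete} if $s_0:X_0\to X_1$
is a monomorphism. Throughout, $X$ is a complete decomposition space.

For $\sigma\in X_n$ we write $\sigma_{ij}$ for its edge from vertex $i$ to
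vertex $j$. The edges $\sigma_{i,i+1}$ are \emph{principal}, and $\sigma_{0n}$
is the \emph{long edge}. By the axiom, $s_i:X_{n-1}\to X_n$ is the pullback of
$s_0$ along $\sigma\mapsto\sigma_{i,i+1}$. It is therefore a monomorphism,
whose image consists of the simplices with $\sigma_{i,i+1}$ degenerate. In
particular the space $\vec X_n$ of nondegenerate $n$-simplices is cut out by
the condition that all principal edges be nondegenerate.
\end{blanko}

\begin{blanko}{Subspaces.}
A \emph{subspace} $K\subset X$ is a simplicial map that is a monomorphism in
each degree. It is \emph{full} if it contains every simplex whose vertices it
contains, and \emph{culf} if it contains every simplex whose long edge it
contains. It is \emph{convex} if it is full and culf. These are the notions
of~\cite{GKT}, written out for monomorphisms.

For any subspace $K$, the \emph{complement} $X\sm K$ consists of the simplices
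with no vertex in $K$. It is full, and full subspaces are again complete
decomposition spaces~\cite[\S\S3--4]{GKT}.

A simplicial map is \emph{conservative} if its naturality squares for
degeneracy maps are pullbacks. Inclusions of subspaces are conservative,
because $d_is_i$ is the identity.
\end{blanko}

\begin{blanko}{Convolution.}
A \emph{functional} is a space $A$ over $X_1$. We write $A(f)$ for its fibre
over an edge $f$. We regard $X_n$ and its subspaces as functionals by means of
the long edge. The convolution of two functionals is
$$
A*B=X_2\times_{X_1\times X_1}(A\times B),
$$
where the pullback is along the two principal edges and the map to $X_1$ is
the long edge. This product is associative, has unit $\epsilon=X_0$, and
preserves colimits in each variable~\cite{GKT1}. The zeta functional is
$\zeta=X_1$.
\end{blanko}

\begin{lemma}[The gluing lemma]\label{lem:glue}
For $n_1,\dots,n_k\geq0$, restriction of simplices gives an equivalence
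$X_{n_1+\dots+n_k}\simeq X_{n_1}*\dots*X_{n_k}$. For subspaces
$A_i\subset X_{n_i}$, it identifies $A_1*\dots*A_k$ with the subspace of those
simplices whose $i$th consecutive face, of dimension $n_i$, lies in $A_i$ for
every $i$.
\end{lemma}

\begin{proof}
By induction we may take $k=2$. The ordinal $[n_1+n_2]$ is obtained from $[2]$
by pushing out the active map $[1]\to[n_1]$ along the first principal edge,
and then $[1]\to[n_2]$ along the last. The space $X$ sends both pushouts to
pullbacks, which gives the equivalence. The second statement follows by
pulling back the monomorphism $A_1\times A_2\to X_{n_1}\times X_{n_2}$.
\end{proof}

\subsection{M\"obius function and length}

\begin{blanko}{Phi functors.}
Let $\Phi_n$ be the functional $\vec X_n$. The M\"obius function is the formal
alternating sum $\mu=\mu^X=\sum_n(-1)^n\Phi_n$. For a subspace $K$, put
$\Phi^K_n=K_n\cap\vec X_n$ and $\mu^K=\sum_n(-1)^n\Phi^K_n$. We also put
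$\zeta^K=K_1=\Phi_0^K+\Phi_1^K$. All of these are regarded as functionals on
$X$. An identity involving signs stands for the equivalence obtained by
expanding it and transposing the negative terms.
\end{blanko}

\begin{blanko}{Finiteness conditions.}
The \emph{length} $\ell(f)$ of an edge is the supremum of the dimensions of
the nondegenerate simplices with long edge $f$. We say that $X$ has
\emph{locally finite length} if all lengths are finite. It is \emph{locally
finite} if the fibres of the maps $X_n\to X_1$ are finite $\infty$-groupoids.
It is \emph{M\"obius} if it has both properties. In that case homotopy
cardinality turns $\zeta$ and $\mu$ into mutually inverse elements of the
incidence algebra over $\Q$~\cite{GKT2}.
\end{blanko}

\begin{lemma}\label{lem:length}
Suppose that $X$ has locally finite length. Then
$\ell(\sigma_{ik})\geq\ell(\sigma_{ij})+\ell(\sigma_{jk})$ for every simplex
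$\sigma$ and all $i\leq j\leq k$. An edge has length $0$ if and only if it is
degenerate.
\end{lemma}

\begin{proof}
Choose nondegenerate simplices of maximal dimension with long edges
$\sigma_{ij}$ and $\sigma_{jk}$. By Lemma~\ref{lem:glue} they glue to a
nondegenerate simplex with long edge $\sigma_{ik}$, which proves the
inequality. For a degenerate edge $f$, the totally degenerate $2$-simplex
gives $\ell(f)\geq2\ell(f)$, so $\ell(f)=0$. A nondegenerate edge has length
at least $1$.
\end{proof}

\section{Visits and higher convexity}

\subsection{The trace of a subspace on a simplex}

\begin{blanko}{Traces and visits.}
The \emph{spine} of $[n]$ is the path with vertices $v_0,\dots,v_n$ and edges
$e_1,\dots,e_n$, where $e_i$ joins $v_{i-1}$ to $v_i$. We order its
\emph{cells} by
$$
v_0<e_1<v_1<\dots<e_n<v_n .
$$
Fix a subspace $K\subset X$. The \emph{trace} of $\sigma\in X_n$ is the set of
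cells for which the corresponding vertex or principal edge of $\sigma$ lies in
$K$. Since $K$ is closed under faces, the trace is a subgraph of the spine.
Its connected components are the \emph{visits} of $\sigma$ to $K$, and
$r(\sigma)$ is their number.

The trace depends only on the component of $\sigma$ in $X_n$. Hence
$$
\vec X_n=\sum_G\vec X_n^{\,G},
$$
where $G$ runs over the subgraphs of the spine, and $\vec X_n^{\,G}$ consists
of the simplices with trace $G$. Let $\Phi_n^{[r]}$ be the sum of the
$\vec X_n^{\,G}$ over all $G$ with $r$ components, and put
$\mu^{[r]}=\sum_n(-1)^n\Phi_n^{[r]}$. Note that
$\Phi_n^{[0]}=\Phi_n^{X\sm K}$.
\end{blanko}

\begin{blanko}{Higher convexity.}
We call $K$ \emph{$c$-convex} if $r(\sigma)\leq c$ for all simplices $\sigma$.
It is enough to check this on nondegenerate simplices. Indeed, a degeneracy
map replaces a vertex by two vertices and an edge, either all in $K$ or all
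outside $K$, and so does not change $r$.
\end{blanko}

\begin{prop}\label{prop:convex}
A subspace is $1$-convex if and only if it has the same vertices and edges as
a convex subspace. A union of $c$ convex subspaces is $c$-convex.
\end{prop}

\begin{proof}
Let $K$ be convex, and suppose that vertices $i<j$ of $\sigma$ lie in $K$.
Then $\sigma_{ij}$ lies in $K$ by fullness, and the face of $\sigma$ on
$i,i+1,\dots,j$ lies in $K$ by culfness. So the trace is empty or connected.
The trace for a union of $c$ convex subspaces is a union of $c$ such traces,
and has at most $c$ components. Traces depend only on $K_0$ and $K_1$, so this
also proves the `if' statement.

Conversely, let $K$ be $1$-convex, and let $\bar K$ be the full subspace on
$K_0$. An edge of $\bar K$ outside $K$ would have two visits, so
$\bar K_1=K_1$. If the long edge of $\sigma$ lies in $\bar K$, then the trace
of $\sigma$ is connected and contains $v_0$ and $v_n$. It is then the whole
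spine, so $\sigma$ lies in $\bar K$. Thus $\bar K$ is convex.
\end{proof}

\begin{example}
In a graded poset, the elements whose rank lies in a union of $c$ intervals of
integers span a full $c$-convex subspace.
\end{example}

\subsection{Markings}

The cancellations in our formula all take place in the following finite sets,
which do not depend on $X$.

\begin{blanko}{Markings.}
Let $G$ be a subgraph of the spine. A \emph{$c$-marking} of $G$ is a word of
length $c$, whose letters are cells of $G$ or the blank symbol $\circ$, such
that the nonblank letters increase weakly and no edge occurs twice. A marking
is \emph{even} or \emph{odd} according to the number of its letters that are
vertices. We write $\Mk_c(G)=\Mk^+_c(G)+\Mk_c^-(G)$ for the set of markings,
split into even and odd ones. The empty graph has exactly one marking, which
is even.
\end{blanko}

\begin{lemma}[The involution lemma]\label{lem:involution}
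Suppose that $G$ has $r\geq1$ components. There is an explicit involution of
$\Mk_c(G)$ that has $\binom{r-1}{c}$ fixed points, all with the parity of $c$,
and that reverses the parity of every other marking.
\end{lemma}

\begin{proof}
Let $u_1<\dots<u_r$ be the first vertices of the components, and call them
\emph{entries}. The other cells of $G$ fall into pairs $\{e_i,v_i\}$, and the
two cells of a pair are adjacent in the order.

Suppose first that the marking contains a cell that is not an entry. Take the
leftmost such letter, belonging to the pair $\{e_i,v_i\}$ say, and replace it
by the other member of that pair. The nonblank letters to its left are
entries, so they are smaller than $e_i$. Those to its right are at least
$v_i$, because $e_i$ cannot be repeated. The result is therefore a marking. It
has the opposite parity, and the rule applied to it selects the same position.

The remaining markings are words $a_1\cdots a_c$ in $\circ,u_1,\dots,u_r$. Let
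$h_k$ be the largest among $u_1$ and the nonblank letters in positions before
$k$. Such a word is a marking precisely when each $a_k$ is blank or at least
$h_k$. Call the position $k$ \emph{idle} if $a_k$ is $\circ$ or $h_k$. At the
first idle position, if there is one, interchange $\circ$ and $h_k$. This
changes none of $h_1,\dots,h_c$. So it gives a marking with the same idle
positions and the opposite parity.

The markings not yet matched are those with no idle position, that is, the
words of entries with $u_1<a_1<\dots<a_c$. There are $\binom{r-1}{c}$ of them,
and each has $c$ vertex letters.
\end{proof}

\section{Higher complementation formula}

In this section $K$ is an arbitrary subspace of $X$, and $c\geq0$. Powers are
taken with respect to convolution.

\subsection{Symbolic version}

We first give the statement with signs, together with a short calculation that
explains its shape. The objective proof in the next two subsections does not
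use this calculation.

\begin{theorem}\label{thm:symbolic}
We have
$$
\mu*(\epsilon-\zeta^K*\mu)^{c}
=\mu^{X\sm K}+(-1)^c\sum_{r>c}\binom{r-1}{c}\mu^{[r]} .
$$
In particular, if $K$ is $c$-convex then
$$
\mu=\mu^{X\sm K}+\sum_{j=1}^c(-1)^{j-1}\binom cj\,\mu*(\zeta^K*\mu)^j .
$$
\end{theorem}

A term of $\mu*(\zeta^K*\mu)^j$ is a nondegenerate simplex together with $j$
cells of its trace, one for each factor $\zeta^K$. A vertex can be chosen any
number of times. An edge can be chosen at most once, and choosing it changes
the sign, since it is then not counted by any factor $\mu$. A trace with $V$
vertices and $E$ edges has $V-E$ components, and it contributes
$(1-z)^E/(1-z)^V$ to the generating series. Therefore
$$
\sum_{j\geq0}z^j\,\mu*(\zeta^K*\mu)^j=\sum_{r\geq0}(1-z)^{-r}\mu^{[r]} .
$$
The coefficient of $\mu^{[r]}$ in $\mu*(\epsilon-\zeta^K*\mu)^c$ is thus
$\sum_j\binom cj\binom{-r}{j}=\binom{c-r}{c}$. This equals $1$ for $r=0$, and
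$(-1)^c\binom{r-1}{c}$ for $r\geq1$.

\subsection{Explicit homotopy equivalences}

\begin{blanko}{Expansion by degree.}
Each of the $c$ factors $\epsilon-\zeta^K*\mu$ has three summands, namely
$\epsilon$, $-\Phi_0^K*\mu$ and $-\Phi_1^K*\mu$. Label them $\circ$, $0$ and
$1$. A choice of summands is a word $\tau\in\{\circ,0,1\}^c$. If its nonblank
letters are $\delta_1,\dots,\delta_j$, then its contribution in degree $n$ is
\begin{equation}\label{eq:psi}
\Psi_{\tau,n}=\sum_{n_0+\delta_1+n_1+\dots+\delta_j+n_j=n}
\Phi_{n_0}*\Phi^K_{\delta_1}*\Phi_{n_1}*\dots*\Phi^K_{\delta_j}*\Phi_{n_j}.
\end{equation}
Every term here carries the sign $(-1)^{j+n_0+\dots+n_j}$. This is $(-1)^n$ if
$\tau$ has an even number of zeros, and $-(-1)^n$ otherwise. Let
$\Psi^+_{c,n}$ and $\Psi^-_{c,n}$ be the sums of the $\Psi_{\tau,n}$ over the
words of these two kinds. Then the expansion of the left-hand side of
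Theorem~\ref{thm:symbolic} is
$$
\mu*(\epsilon-\zeta^K*\mu)^c=\sum_n(-1)^n\big(\Psi^+_{c,n}-\Psi^-_{c,n}\big).
$$
\end{blanko}

\begin{lemma}[The marking lemma]\label{lem:marking}
There are equivalences over $X_1$
$$
\Psi^\pm_{c,n}\simeq\sum_G\Mk^\pm_c(G)\times\vec X_n^{\,G},
$$
where $G$ runs over the subgraphs of the spine of $[n]$.
\end{lemma}

\begin{proof}
Consider one term of~\eqref{eq:psi}, and put
$p_k=n_0+\delta_1+\dots+\delta_{k-1}+n_{k-1}$. Let $\pi_k$ be the cell
$v_{p_k}$ if $\delta_k=0$, and the cell $e_{p_k+1}$ if $\delta_k=1$. By
Lemma~\ref{lem:glue} and~\ref{complete}, the term is the space of
nondegenerate $n$-simplices whose trace contains $\pi_1,\dots,\pi_j$. In other
words, it is the sum of the $\vec X^{\,G}_n$ over all $G$ containing these
cells.

The cells $\pi_k$ determine the $\delta_k$ and the $n_k$. The inequalities
$n_k\geq0$ say that each $\pi_k$ ends no later than $\pi_{k+1}$ begins. This
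is exactly the condition that the sequence increase weakly and repeat no edge.
Now write $\pi_1,\dots,\pi_j$ in the nonblank positions of $\tau$. This gives
a bijection from the terms containing a given $\vec X_n^{\,G}$ to $\Mk_c(G)$,
under which the zeros of $\tau$ become the vertex letters.
\end{proof}

\subsection{The formula as a homotopy equivalence}

Define the \emph{remainder} in degree $n$ to be the functional
$$
R_{c,n}=\sum_{r>c}\binom{r-1}{c}\,\Phi_n^{[r]} .
$$

\begin{theorem}\label{thm:main}
Let $K$ be any subspace of a complete decomposition space $X$. For all
$c,n\geq0$ there is an explicit equivalence over $X_1$
\begin{align*}
\Psi^+_{c,n}&\simeq\Psi^-_{c,n}+\Phi_n^{X\sm K}+R_{c,n}
&&\text{if $c$ is even,}\\
\Psi^+_{c,n}+R_{c,n}&\simeq\Psi^-_{c,n}+\Phi_n^{X\sm K}
&&\text{if $c$ is odd.}
\end{align*}
The remainder $R_{c,n}$ is empty for all $n$ if and only if $K$ is $c$-convex.
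\end{theorem}

\begin{proof}
By Lemma~\ref{lem:marking} we may treat one trace $G$ at a time. The empty
trace contributes $\Phi_n^{X\sm K}$ to $\Psi^+_{c,n}$ and nothing to
$\Psi^-_{c,n}$. If $G$ has $r\geq1$ components, Lemma~\ref{lem:involution}
gives a bijection between $\Mk_c^+(G)$ and $\Mk_c^-(G)$, except for
$\binom{r-1}{c}$ markings. These are even if $c$ is even, and odd if $c$ is
odd. Multiply this bijection by $\vec X_n^{\,G}$ and sum over $G$. The
unmatched markings make up $R_{c,n}$. The last statement holds because
$\binom{r-1}{c}>0$ for $r>c$.
\end{proof}

Summing these equivalences over $n$, with the two sides exchanged when $n$ is
odd, gives the sign-free form of Theorem~\ref{thm:symbolic}. For $c=1$ and $K$
convex, the equivalence in degree $n$ is
$$
\Phi_n+\sum_{s+1+t=n}\Phi_s*\Phi_1^K*\Phi_t
\ \simeq\ \Phi_n^{X\sm K}+\sum_{s+t=n}\Phi_s*\Phi_0^K*\Phi_t ,
$$
which is the form in which~\eqref{eq:crapo} is proved in~\cite{GKT}.

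The same argument deletes several subspaces at once.

\begin{prop}\label{prop:several}
Let $(K^\lambda)_{\lambda\in\Lambda}$ be subspaces with pairwise disjoint
spaces of vertices, and let $K$ be their union. Suppose that $K^\lambda$ is
$c_\lambda$-convex. Then
$$
\mu^{X\sm K}=\sum_{m\geq0}\ \sum_{\lambda_1,\dots,\lambda_m}(-1)^m
\prod_{\lambda}\binom{c_\lambda}{m_\lambda}\;
\mu*\zeta^{K^{\lambda_1}}*\mu*\dots*\zeta^{K^{\lambda_m}}*\mu ,
$$
where $m_\lambda$ is the number of occurrences of $\lambda$ among
$\lambda_1,\dots,\lambda_m$. The identity holds as an explicit equivalence in
each degree.
\end{prop}

\begin{proof}
Realise $\binom{c_\lambda}{m_\lambda}$ as the set of $m_\lambda$-element
subsets of $\{1,\dots,c_\lambda\}$. Split $\vec X_n$ according to the family
$(G_\lambda)$ of traces of the $K^\lambda$. These traces are pairwise
disjoint. As in Lemma~\ref{lem:marking}, a term containing a given summand of
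$\vec X_n$ is specified by such subsets, together with a weakly increasing
sequence of cells of $\bigcup_\lambda G_\lambda$ that repeats no edge. Sorting
the cells by $\lambda$ identifies these data with
$\prod_\lambda\Mk_{c_\lambda}(G_\lambda)$. The sign of the term is $(-1)^n$ if
the total number of vertex letters is even, and $-(-1)^n$ otherwise.

If all the traces are empty, there is a single term, and we get
$\Phi_n^{X\sm K}$. Otherwise, take the $\lambda$ whose trace begins earliest,
and apply Lemma~\ref{lem:involution} in that factor. The involution has no
fixed points, because $G_\lambda$ has between $1$ and $c_\lambda$ components.
\end{proof}

For one-element subsets of a finite poset, with all $c_\lambda=1$, this is
Baclawski's formula~\cite{Bac}:
$$
\mu^{X\sm K}(a,b)=\sum_{x_1<\dots<x_m\text{ in }K}
(-1)^m\mu(a,x_1)\mu(x_1,x_2)\cdots\mu(x_m,b).
$$

\subsection{Finiteness conditions and cardinality}

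If $X$ is locally finite, then all the functionals in Theorem~\ref{thm:main}
have finite fibres, being finite sums of subspaces of $X_n$. If $X$ is
M\"obius, only the degrees $n\leq\ell(f)$ contribute at an edge $f$. So we can
take homotopy cardinality.

\begin{cor}\label{cor:card}
Let $X$ be M\"obius and let $K$ be any subspace. Then~\eqref{eq:main} holds in
the incidence algebra over $\Q$. In particular
$$
\mu^{X\sm K}(f)=\big(\mu*(\epsilon-\zeta^K*\mu)^c\big)(f)
$$
whenever $c>\ell(f)$. If $K$ is full, it suffices that $c>\ell(f)/2$.
\end{cor}

\begin{proof}
It remains to see that the remainder vanishes at $f$. An $n$-simplex has at
most $n+1$ visits. If $K$ is full, consecutive visits are separated by a
vertex outside $K$, so there are at most $\lfloor n/2\rfloor+1$ visits.
\end{proof}

We turn to the two sharpness statements.

\begin{prop}\label{prop:converse}
Let $X$ be locally finite. Then $K$ is $c$-convex if and only if for every $n$
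there exists an equivalence $\Psi^+_{c,n}\simeq\Psi^-_{c,n}+\Phi_n^{X\sm K}$
over $X_1$.
\end{prop}

\begin{proof}
Suppose that such equivalences exist. Comparing cardinalities with
Theorem~\ref{thm:main} shows that every fibre of $R_{c,n}$ has cardinality
zero. A nonempty finite $\infty$-groupoid has positive cardinality, so
$R_{c,n}$ is empty and $K$ is $c$-convex. The other direction is
Theorem~\ref{thm:main}.
\end{proof}

The separation into degrees matters here: see Example~\ref{ex:meet}.

\begin{prop}\label{prop:minimal}
Let $c\geq1$ and $h\in\Q[z]$. The identity $\mu^{X\sm K}=\mu*h(\zeta^K*\mu)$
holds for all finite posets $X$ and all full $c$-convex $K\subset X$ if and
only if $h(0)=1$ and $(1-z)^c$ divides $h$.
\end{prop}

\begin{proof}
Write $h=\sum_kb_k(1-z)^k$. Corollary~\ref{cor:card} gives
$$
\mu*h(\zeta^K*\mu)=h(0)\,\mu^{X\sm K}+\sum_{r\geq1}\beta_r\,\mu^{[r]},
\qquad \beta_r=\sum_{k<r}(-1)^k\binom{r-1}{k}b_k .
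$$
The relations are triangular, so $\beta_1=\dots=\beta_c=0$ if and only if
$b_0=\dots=b_{c-1}=0$. This proves sufficiency.

For necessity, let $X$ be the chain $0<1<\dots<2c-1$, and let $K$ be the full
subspace on its $c$ even elements. Evaluating the identity at $(1,1)$ gives
$h(0)=1$. Now let $1\leq r\leq c$. A chain from $0$ to $2r-2$ has between $1$
and $r$ visits, and only the maximal chain has $r$. Thus at the edge
$(0,2r-2)$ we have $\mu^{[r]}=1$, while $\mu^{X\sm K}$ and all $\mu^{[r']}$
with $r'>r$ vanish. Induction on $r$ gives $\beta_1=\dots=\beta_c=0$.
\end{proof}

\section{Homotopy complementation formula}

From now on $X$ has locally finite length. We write $|Z|$ for the realisation,
that is the colimit, of a simplicial or multisimplicial object $Z$. We write
$\star$ for the concatenation of finite linear orders, and $[-1]$ for the
empty order.

\subsection{M\"obius spaces}

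\begin{blanko}{Pointed functionals.}\label{pointed}
A \emph{pointed functional} is a functor from $X_1$ to pointed spaces. A map
of functionals $A\to B$ has a fibrewise cofibre $B/A$, which is a pointed
functional. We put $B_+=B/\emptyset$. Convolution extends to pointed
functionals by
$$
(F*G)(f)=\colim_{\sigma\in X_2(f)}F(\sigma_{01})\wedge G(\sigma_{12}),
$$
with the colimit taken in pointed spaces. It preserves colimits in each
variable, and $A_+*B_+\simeq(A*B)_+$.

Let $A\subset B$ and $A'\subset B'$ be subspaces. We call a map $B\to B'$ over
$X_1$ \emph{excisive} if $A$ is the preimage of $A'$, and the induced map
between the complements is an equivalence. It then induces an equivalence
$B/A\simeq B'/A'$, since each side is the complement with a base point added.
\end{blanko}

\begin{blanko}{Intervals and M\"obius spaces.}
For a finite linear order $S$, put $I(S)=X(\bot\star S\star\top)$, where
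$\bot$ and $\top$ are two new elements. We regard it as a functional by means
of the edge $(\bot,\top)$. Thus $I_n=X_{n+2}$ defines a simplicial space $I$
over $I_{-1}=X_1$, whose fibre over $f$ is the interval of $f$ in the sense
of~\cite{GKT3}. Forgetting $\bot$ and $\top$ gives a simplicial map $I\to X$.

For $n\geq0$, let $\partial I_n\subset I_n$ consist of the simplices whose
first or last principal edge is nondegenerate. A simplicial operator replaces
the edge $(\bot,0)$ by an edge $(\bot,i)$, and similarly at the top. So
$\partial I$ is a simplicial subspace, by Lemma~\ref{lem:length}. The
\emph{M\"obius space} of $X$ is the pointed functional
$$
M^X=|I|/|\partial I|=|I/\partial I| .
$$

By~\ref{complete}, the complement of $\partial I_n$ consists of the simplices
obtained from $X_n$ by doubling the first and last vertices. The map
$I_n\to X_n$ restricts to an equivalence on this complement. Suppose for a
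moment that $X$ is a M\"obius simplicial set. Then $M^X(f)$ is a finite
pointed complex with one $n$-cell for each element of $\Phi_n(f)$, and its
reduced Euler characteristic is $\mu(f)$. For a poset, $M^X(a,a)=S^0$, and
$M^X(a,b)$ for $a<b$ is the double suspension of the order complex of the open
interval.
\end{blanko}

\begin{blanko}{The kernel of a conservative map.}
Let $g:Y\to X$ be a conservative map of decomposition spaces. Then $Y$ is
complete, and an edge of $Y$ is degenerate if and only if its image is. It
follows that $Y$ has locally finite length. Let $I^Y$ denote the interval
construction for $Y$. We write $g_!M^Y$ for the cofibre
$|I^Y|/|\partial I^Y|$ formed over $X_1$. For an inclusion, this is $M^Y$
extended by the point. The map $g$ induces a map $g_!M^Y\to M^X$.

Put
$$
J=I\times_XY,\qquad \partial J=\partial I\times_XY,\qquad Q=X_1/|J| .
$$
We call $Q$ the \emph{kernel} of $g$. Its value $Q(f)$ is the unreduced
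suspension of $|J(f)|$, which is $S^0$ when $J(f)$ is empty. For a map of
posets, $J(a,b)$ is the nerve of $g^{-1}[a,b]$. Let $Q_p$ be the pointed
functional that agrees with $Q$ on the edges of length $p$ and is a point
elsewhere. Thus $Q=\bigvee_pQ_p$.
\end{blanko}

\begin{theorem}\label{thm:homotopy}
Let $X$ be a complete decomposition space of locally finite length, and let
$g:Y\to X$ be a conservative map of decomposition spaces. There is a sequence
of pointed functionals
$$
\cdots\to F^2\to F^1\to F^0\simeq\cofib\big(g_!M^Y\to M^X\big)
$$
such that $F^p(f)$ is contractible for $p>\ell(f)$, and
$$
\cofib(F^{p+1}\to F^p)\simeq M^X*Q_p*M^X .
$$
\end{theorem}

The proof occupies the next subsection.

\subsection{Resolution and filtration}

\begin{lemma}[The contraction lemma]\label{lem:contract}
Let $Z$ be a simplicial space, and let $S$ and $S'$ be finite linear orders,
not both empty. Then $|Z(S\star[\bullet]\star S')|\to Z(S\star S')$ is an
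equivalence. It remains so after any base change over $Z(S\star S')$.
\end{lemma}

\begin{proof}
By symmetry we may assume that $S$ has a last element $m$. For $k,k'\geq-1$, a
monotone map $m\star[k]\to m\star[k']$ fixing $m$ extends by the identity to a
map $S\star[k]\star S'\to S\star[k']\star S'$. These maps provide the
augmented simplicial space with extra degeneracies, so it is a colimit
diagram~\cite[Lemma~6.1.3.16]{HTT}. Colimits of spaces are stable under base
change.
\end{proof}

\begin{blanko}{The resolution.}
For $s,t\geq0$ and $n\geq-1$, define
$$
T_{s,n,t}=I([s]\star[n]\star[t])\times_{X_n}Y_n ,
$$
with the convention $X_{-1}=Y_{-1}=\pt$. A point of this space is a simplex of
$X$ with vertices
$$
\bot,\ x_0,\dots,x_s,\ y_0,\dots,y_n,\ z_0,\dots,z_t,\ \top ,
$$
together with a lift to $Y$ of the face on $y_0,\dots,y_n$. This defines a
trisimplicial space, augmented in the middle index. Define $\partial T$ in the
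same way, with $\partial I$ in place of $I$. It is the subspace where
$(\bot,x_0)$ or $(z_t,\top)$ is nondegenerate.

Let $P$ be any trisimplicial pointed functional augmented in the middle index.
We write $|P|$ for the realisation of its part with $n\geq0$, and put
$$
\|P\|=\cofib\big(|P|\to|P_{\bullet,-1,\bullet}|\big).
$$
The functor $\|{-}\|$ preserves colimits.
\end{blanko}

\begin{lemma}[The resolution lemma]\label{lem:resolve}
We have $\cofib(g_!M^Y\to M^X)\simeq\|T/\partial T\|$.
\end{lemma}

\begin{proof}
The map $g$ induces a simplicial map $I^Y\to J$ over $X_1$. Since $g$ is
conservative, $\partial I^Y_n$ is the preimage of $\partial J_n$. The
complements of these two subspaces both project to $Y_n$ by equivalences. So
the map is excisive in each degree, and $g_!M^Y\simeq|J/\partial J|$ over
$M^X$.

Let $T^X$ denote the resolution for the identity map of $X$, and put
$U=T_{\bullet,-1,\bullet}=T^X_{\bullet,-1,\bullet}$. Forgetting vertices gives
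a commutative diagram
\[
\begin{tikzcd}
{|J/\partial J|} \ar[d] & {|T/\partial T|} \ar[l] \ar[d] \ar[dr] & \\
{|I/\partial I|} & {|T^X/\partial T^X|} \ar[l] \ar[r] & {|U/\partial U|}.
\end{tikzcd}
\]
We claim that the three horizontal maps are equivalences. Apply
Lemma~\ref{lem:contract} to $Z=I$, first in the index $s$ and then in the
index $t$, with base change along $Y_n\to X_n$. This gives
$|T_{\bullet,n,\bullet}|\simeq J_n$ for $n\geq0$. Taking $Z=\partial I$ gives
$|\partial T_{\bullet,n,\bullet}|\simeq\partial J_n$ in the same way. This
settles the two maps pointing left. For the third map, apply
Lemma~\ref{lem:contract} to $I$ and to $\partial I$, with $S=[s]$ and
$S'=[t]$. The left vertical map therefore has the same cofibre as the diagonal
one.
\end{proof}

\begin{blanko}{The filtration.}
Let $T^p\subset T$ be the union of $\partial T$ and the subspace where the
edge $(x_s,z_0)$ has length at least $p$. A simplicial operator replaces this
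edge by some $(x_i,z_j)$, which is at least as long by
Lemma~\ref{lem:length}. So the $T^p$ are augmented trisimplicial subspaces,
and
$$
T=T^0\supset T^1\supset\dots\supset\partial T .
$$
Put $J_{-1}=X_1$. For $n\geq-1$, let $J^p_n\subset J_n$ be the part lying over
the edges of length exactly $p$.
\end{blanko}

\begin{lemma}[The layer lemma]\label{lem:layer}
There is an equivalence, natural in $s,t\geq0$ and $n\geq-1$,
$$
T^p_{s,n,t}/T^{p+1}_{s,n,t}\simeq
(I_s/\partial I_s)*(J^p_n)_+*(I_t/\partial I_t).
$$
\end{lemma}

\begin{proof}
Put $V_{s,n,t}=I_s*J_n^p*I_t$. Let $\partial V_{s,n,t}$ be the union of its
subspaces $\partial I_s*J^p_n*I_t$ and $I_s*J^p_n*\partial I_t$. These two
meet in $\partial I_s*J^p_n*\partial I_t$. Since convolution preserves
colimits in each variable, the right-hand side of the lemma is $V/\partial V$.

By Lemma~\ref{lem:glue}, a point of $V_{s,n,t}$ is a simplex of $X$ with
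vertices
$$
\bot,\ x_0,\dots,x_s,\ u,\ y_0,\dots,y_n,\ v,\ z_0,\dots,z_t,\ \top
$$
whose edge $(u,v)$ has length $p$, together with a lift to $Y$ of the face on
$y_0,\dots,y_n$. This description is given by restriction maps, so it is
natural in $s,n,t$. The point lies in $\partial V$ if and only if at least one
of the four principal edges
$$
(\bot,x_0),\qquad(x_s,u),\qquad(v,z_0),\qquad(z_t,\top)
$$
is nondegenerate.

Forgetting $u$ and $v$ defines a natural map $V\to T$, which lands in $T^p$ by
Lemma~\ref{lem:length}. We show that it is excisive for the subspaces
$\partial V$ and $T^{p+1}$. If the first or fourth of the four edges is
nondegenerate, the image lies in $\partial T\subset T^{p+1}$. If the second or
third is nondegenerate, Lemma~\ref{lem:length} gives $\ell(x_s,z_0)\geq p+1$,
and again the image lies in $T^{p+1}$.

It remains to consider the complement of $\partial V$. By~\ref{complete},
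doubling the vertices $x_s$ and $z_0$ is a monomorphism, whose image consists
of the simplices with $(x_s,u)$ and $(v,z_0)$ degenerate. It is a section of
the map forgetting $u$ and $v$, and it takes the edge $(x_s,z_0)$ to the edge
$(u,v)$. It therefore identifies the complement of $\partial V$ with the part
of $T$ where $(\bot,x_0)$ and $(z_t,\top)$ are degenerate and
$\ell(x_s,z_0)=p$. This part is the complement of $T^{p+1}$ in $T^p$. Hence
$V/\partial V\simeq T^p/T^{p+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:homotopy}]
Put $F^p=\|T^p/\partial T\|$. Lemma~\ref{lem:resolve} identifies $F^0$. If
$p>\ell(f)$, then $T^p(f)=\partial T(f)$ by Lemma~\ref{lem:length}, so
$F^p(f)$ is contractible. The cofibre of $F^{p+1}\to F^p$ is
$\|T^p/T^{p+1}\|$. By Lemma~\ref{lem:layer}, and since convolution preserves
colimits in each variable, this is
\[
|I/\partial I|*\big(J^p_{-1}/|J^p|\big)*|I/\partial I|=M^X*Q_p*M^X .\qedhere
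\]
\end{proof}

\subsection{Convex subspaces, Betti numbers and examples}

\begin{cor}\label{cor:convex}
If $K\subset X$ is convex, then the kernel of $X\sm K\to X$ is $\zeta^K_+$.
Thus $M^X/M^{X\sm K}$ has a filtration, finite at each edge, with associated
graded
$$
M^X*\zeta^K_+*M^X .
$$
If moreover all edges of $K$ are degenerate, then
$M^X/M^{X\sm K}\simeq M^X*(K_0)_+*M^X$.
\end{cor}

\begin{proof}
The space $J(f)$ consists of the simplices with long edge $f$ that have no
vertex in $K$, except possibly $\bot$ and $\top$. If $f$ lies in $K$, then
$J(f)$ is empty because $K$ is culf. If $f$ does not lie in $K$, then by
fullness one of its end-points is outside $K$, say the first. Take the extra
degeneracies of Lemma~\ref{lem:contract} for $Z=X$, $S=\{\bot\}$ and
$S'=\{\top\}$. They only insert copies of that end-point, so they preserve
$J(f)$, and $|J(f)|$ is contractible. Hence $|J|\to X_1$ is the inclusion of
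the complement of $K_1$, and $Q\simeq(K_1)_+$.

If all edges of $K$ are degenerate, then $Q_p$ is trivial for $p\geq1$.
Downward induction on $p$ shows that each $F^1(f)$ is contractible. So
$F^0\simeq M^X*Q_0*M^X$.
\end{proof}

For an antichain $K$ in a poset, the last statement says that the cofibre at
$(a,b)$ is $\bigvee_xM^X(a,x)\wedge M^X(x,b)$, where $x$ runs over
$K\cap[a,b]$. When $a,b\notin K$ this is the formula of~\cite{BW}, suspended
twice. In general the filtration does not split. For $X=K=\{0<1\}$, at the
edge $(0,1)$, the layers are $S^0$ and $S^1\vee S^1$, whereas the cofibre is
$S^1$.

Fix a field of coefficients. For a pointed functional $F$ whose values have
finite-dimensional homology, put
$b(F)(f)=\sum_i\dim\tilde H_i(F(f))\,q^i$. This is an element of the incidence
algebra with coefficients in $\Q[q]$.

\begin{cor}\label{cor:betti}
Let $X$ be a M\"obius decomposition space that is a simplicial set, and let
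$Y\subset X$ be a subspace that is a decomposition space. Then
$$
b(M^X)*b(Q)*b(M^X)=b(M^X/M^Y)+(1+q)\,\rho ,
$$
where the values of $\rho$ are polynomials with nonnegative integer
coefficients. In particular $\mu^X=\mu^Y+\mu^X*\tilde\chi(Q)*\mu^X$.
\end{cor}

\begin{proof}
Each $I(f)$ has finitely many nondegenerate simplices, so all the spaces
involved have finite-dimensional homology. Convolution is now a finite wedge
of smash products. By the K\"unneth theorem, the left-hand side is therefore
$\sum_pb(F^p/F^{p+1})$. By the long exact homology sequence,
$b(F^{p+1})+b(F^p/F^{p+1})-b(F^p)$ is $1+q$ times a polynomial with
nonnegative integer coefficients. Sum over $p$ to get the first statement, and
set $q=-1$ to get the second.
\end{proof}

For $Y=X\sm K$ with $K$ convex, we have $b(Q)=\zeta^K$. The corollary then
gives Morse inequalities whose Euler characteristic is~\eqref{eq:crapo}.

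\begin{example}\label{ex:meet}
Let $X$ be a finite lattice, and let $Y$ be a full subposet closed under
binary meets. Let $K$ consist of the chains $a_0\leq\dots\leq a_n$ for which
$[a_0,a_n]\cap Y$ is empty. Then $Y=X\sm K$. Each poset $[a,b]\cap Y$ is empty
or has a least element, so $Q\simeq\zeta^K_+$. By Corollary~\ref{cor:betti},
formula~\eqref{eq:crapo} holds numerically. Yet $K$ need not be $1$-convex, as
$Y=\{1\}$ in $0<1<2$ shows. In such cases the remainder
in~\eqref{eq:main} cancels between different degrees.
\end{example}

\begin{example}
Let $X$ be the nerve of the monoid $(\N,+)$, and let $Y$ be the nerve of a
submonoid $A$. Since $X$ has one vertex, $Y$ is not the complement of any
subspace unless $A=\N$. We have $M^X(0)=S^0$ and $M^X(1)=S^1$, and $M^X(m)$ is
contractible for $m\geq2$. The kernel $Q(m)$ is the suspension of the order
complex of $\{0,\dots,m\}$, where $i\preceq j$ means $j-i\in A$. For $m\geq2$,
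Theorem~\ref{thm:homotopy} filters $\Sigma M^Y(m)$ with the three layers
$$
Q(m),\qquad \Sigma Q(m-1)\vee\Sigma Q(m-1),\qquad \Sigma^2Q(m-2).
$$
\end{example}

\end{document}
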